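# A short proof that asymptotically Schwarzschild ends are foliated by Hawking surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peñuela Diaz proved that an asymptotically Schwarzschild initial data set, under smallness conditions on its scalar curvature and second fundamental form, is foliated near infinity by stable area-constrained critical spheres of the Hawking energy. We prove this under weaker hypotheses, using one Taylor expansion and one contraction mapping. One smallness constant is replaced by the explicit threshold $12m^2$.

## 1. Introduction

Let $(M,g,k)$ be a smooth three-dimensional initial data set that is $C^4$-asymptotic to Schwarzschild with mass $m>0$. This means that the complement of a compact interior region is identified with the exterior of a ball in $\mathbb R^3$, and that for some $\Lambda$ and all large $|x|$,

$$
g=\Big(1+\frac m{2|x|}\Big)^4\delta+\sigma,\qquad
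\begin{aligned}
|\partial^I\sigma|&\le\Lambda|x|^{-2-|I|}&&(|I|\le4),\\
|\partial^Ik|&\le\Lambda|x|^{-2-|I|}&&(|I|\le2).
\end{aligned}\tag{1}
$$

Let $\Sigma$ be a closed surface with outward normal $\nu$, mean curvature $H$, trace-free second fundamental form $\mathring B$ and area $\mathcal A$. Put $P=\operatorname{tr}_\Sigma k$ and

$$
\mathcal H=\int_\Sigma(H^2-P^2)\,d\mu,\qquad
\mathcal E=\sqrt{\frac{\mathcal A}{16\pi}}\Big(1-\frac{\mathcal H}{16\pi}\Big),\qquad
\mathcal J_\lambda=\mathcal H-2\lambda\mathcal A .
$$

Here $\mathcal E$ is the Hawking energy. The first variation of $\mathcal J_\lambda$ with normal speed $f$ is $-2\int_\Sigma f\,\mathcal W_\lambda\,d\mu$, where

$$
\begin{aligned}
\mathcal W_\lambda={}&\Delta^\Sigma H+\big(|\mathring B|^2+\operatorname{Ric}(\nu,\nu)+\lambda\big)H+\tfrac12HP^2\\
&+P\big(\nabla_\nu\operatorname{tr}k-(\nabla_\nu k)(\nu,\nu)\big)-2\operatorname{div}_\Sigma\big(Pk(\cdot,\nu)\big).
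\end{aligned}
$$

We call $\Sigma$ a *Hawking surface with parameter $\lambda$* if $\mathcal W_\lambda=0$. It is *strictly stable* if $\mathcal H$ has positive second derivative along every area-preserving variation with $f\not\equiv0$. It is *on-center* if it encloses the interior region. We write $\mathbb S$ for the unit sphere and $\mathrm{Sc}$ for the scalar curvature of $g$.

**Theorem.** *Given $m>0$, $\Lambda>0$ and $\beta<12m^2$, there is $\eta>0$ with the following property. Suppose that (1) holds and that, for all large $|x|$ and $r$,*

$$
\text{(a)}\ \ x^i\partial_i(|x|^2\mathrm{Sc})\le\frac{\beta}{|x|^{2}},\qquad
\text{(b)}\ \ \Big|\int_{\mathbb S}\mathrm{Sc}(ry)\,y\,dy\Big|\le\frac{\eta}{r^{4}},\qquad
\text{(c)}\ \ |k|\le\frac{\eta}{|x|^{2}}.
$$

*Then there are a compact set $K$ and $\lambda_0>0$ such that $M\setminus K$ is smoothly foliated by on-center, strictly stable Hawking spheres $\Sigma(\lambda)$ with parameter $\lambda\in(0,\lambda_0)$. Moreover, $\mathcal E(\Sigma(\lambda))=m+O(\lambda^{1/3})$.*

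### Previous results

For $k=0$, Lamm, Metzger and Schulze [6] constructed the foliation when $\sigma$ is small in a weighted norm and $|x|^5|\mathrm{Sc}|$ is small. Friedrich [4] extended their method to $k\ne0$. For $k=0$, Eichmair and Koerber [2, Theorem 5] removed the smallness of $\sigma$. They assume that $x^i\partial_i(|x|^2\mathrm{Sc})\le o(|x|^{-2})$ and $\mathrm{Sc}(x)-\mathrm{Sc}(-x)=o(|x|^{-4})$.

The strongest previous result known to me is the main theorem of Peñuela Diaz [1, Theorem 2.10]. It gives a foliation by stable on-center Hawking spheres $\Sigma(\lambda)$ when

$$
x^i\partial_i(|x|^2\mathrm{Sc})\le\frac{\eta_1}{|x|^{2}},\qquad
|\mathrm{Sc}(x)-\mathrm{Sc}(-x)|\le\frac{\eta_2}{|x|^{4}},\qquad
|k|+|x||\nabla k|\le\frac{\eta_3}{|x|^{2}}
$$

with all $\eta_i$ sufficiently small. These conditions imply (a)–(c), so our theorem contains that one. The separate theorems of [1] on global uniqueness, the center, monotonicity and rigidity are not treated here.

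The proof in [1] builds on [2]. A Lyapunov–Schmidt reduction gives an approximate solution near each large off-center sphere. Its graph function is expanded in Legendre polynomials, and the reduced functional is computed in closed form. Convexity and radial monotonicity of that functional are then proved, using the explicit second variation of $\int P^2$. Further estimates give the foliation property.

### What is new

The main contribution is a simpler proof. It has no auxiliary family of surfaces, no reduced functional, no series expansion of the graph function, and no second variation formula in a curved metric. It rests on two choices.

1. **We compare $g$ with $e^{2m/|x|}\delta$ instead of Schwarzschild.** In this metric $\int H^2d\mu$ is exactly quadratic in $m$, and Gauss's flux law evaluates the leading mass term. The rest of $g$ enters only through a linearization at the flat metric.
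2. **We expand the functional before solving any equation.** The coefficient of $r^{-2}$ is an explicit function of the center and the graph function. Its Hessian at the origin is block diagonal and positive. Existence, stability and the foliation property all follow from this Hessian.

Graphs over translated spheres are used as in [2]. Bringing out the scalar curvature through the Gauss equation and the Bianchi identity is an idea from [6] and [2]; we need only its flat linearization. Condition (a) is used for convexity as in [2] and [3]. No result of [1]–[4] or [6] is used in the proof.

Besides basic differential geometry, Sobolev embedding and the implicit function theorem, we use two textbook facts.

* **Elliptic regularity** [5, Theorem 9.19]. A $W^{2,2}$ solution of a linear second-order elliptic equation with $C^{j,\alpha}$ coefficients and right-hand side is locally $C^{j+2,\alpha}$.
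* **The Kato–Rellich bound** [7, Theorem X.12]. Let $Q\ge c>0$ be self-adjoint. If $N$ is symmetric on the domain of $Q$ and $\|(N-Q)u\|\le\frac12\|Qu\|$ there, then $N\ge c/2$.

## 2. Setup

By scaling, assume $m=1$. The constants $C,c>0$, and those implicit in error terms, depend only on $\Lambda$ and $\beta$. We take $\eta$ small in terms of these constants. We then work with $r>r_0$, where $r_0\ge1/\eta$ is large and may depend on the data. Throughout,

$$\varepsilon=1/r\le\eta,\qquad s=\log r .$$

We use the following consequence of Taylor's formula twice:

$$
|f|\le C\eta\ \text{ and }\ |f''|\le C\ \text{ on }[t,t+\sqrt\eta]
\quad\Longrightarrow\quad |f'(t)|\le C\sqrt\eta. \tag{2}
$$

### The data

Write

$$
\psi=|x|^{-1},\qquad g=e^{2\psi}\delta+h,\qquad S=\partial_i\partial_jh_{ij}-\partial_i\partial_ih_{jj}.
$$

The tensor $h$ satisfies the same bounds as $\sigma$, with $C$ in place of $\Lambda$. The function $S$ is the linearization of scalar curvature at $\delta$ in the direction $h$. Since $\psi$ is harmonic, $e^{2\psi}\delta$ has scalar curvature $-2e^{-2\psi}|x|^{-4}$. Therefore

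$$
S=\mathrm{Sc}+2|x|^{-4}+O(|x|^{-5}), \tag{3}
$$

and the gradient of the error is $O(|x|^{-6})$.

Put $h_r(x)=r^2h(rx)$, $k_r(x)=r^2k(rx)$ and $S_r(x)=r^4S(rx)$, and regard these as functions of $(s,x)$ for $|x|\ge\frac12$. Then $h_r$ is bounded in $C^4$ and $k_r$ is bounded in $C^2$. The function $S_r$ and its first two derivatives are $O(|x|^{-4})$. By (c) and (2), $|k_r|\le C\eta$ and the first derivatives of $k_r$ are $O(\sqrt\eta)$. Hence

$$
\|k_r\otimes k_r\|_{C^2}\le C\eta. \tag{4}
$$

### The surfaces

From now on, $\nabla$, $\operatorname{div}$, $\Delta$ and unmarked integrals refer to $\mathbb S$. Let $V^j\subset W^{j,2}(\mathbb S)$ consist of the functions that are $L^2$-orthogonal to $1,y^1,y^2,y^3$. Set

$$Z=\mathbb R^3\times V^4,\qquad Y=\mathbb R^3\times V^0 .$$

For $z=(\xi,v)\in Z$ with $\|z\|_Z<\frac14$, consider the embedded sphere

$$
\Sigma_{r,z}=\{\,r\xi+(r+v(y))\,y:\ y\in\mathbb S\,\}.
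$$

This makes $\mathcal H$, $\mathcal A$ and $\mathcal J_\lambda$ functions of $(r,z)$.

For a function $f(r,z)$, define $\operatorname{grad}f\in Y$ by $D_zf[\dot z]=\langle\operatorname{grad}f,\dot z\rangle_Y$. We write $f=\mathcal O(\gamma)$, where $\gamma=\gamma(r)$, if

$$(s,z)\longmapsto(f,\ \partial_sf,\ \operatorname{grad}f)\in\mathbb R^2\times Y$$

is a $C^1$ map which, together with its first derivative, is bounded by $C\gamma$. Thus $\mathcal O$ controls two derivatives of $f$, including those in the radius. One lemma handles all remainders.

**Lemma 1.** *Let $f=\int L(s,\xi,y,v,\nabla v,\nabla^2v)\,dy$, where $L(s,\xi,y,u,p,q)$ is smooth. Suppose that, on the range of these arguments, the derivatives of $L$ and $L_p$ of orders $0,1,2$ and those of $L_q$ of orders $0,\dots,3$ are bounded by $C\gamma$. Then $f=\mathcal O(\gamma)$.*

*Proof.* Since $W^{4,2}(\mathbb S)\subset C^2$, the bounds for $f$, $\partial_sf$, $\partial_\xi f$ and their derivatives follow by differentiating under the integral.

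The $v$-component of $\operatorname{grad}f$ is the projection to $V^0$ of

$$
L_u-\operatorname{div}L_p+\operatorname{div}\operatorname{div}L_q
=a_0+a_1\cdot\nabla^3v+a_2\cdot(\nabla^3v\otimes\nabla^3v)+a_3\cdot\nabla^4v .
$$

The $a_i$ are smooth functions of $(s,\xi,y,v,\nabla v,\nabla^2v)$. They and their first derivatives are bounded by $C\gamma$. Since $W^{4,2}\subset C^2\cap W^{3,4}$, the right-hand side is a $C^1$ map into $L^2$ with the required bounds. ∎

## 3. The expansion

Define

$$
w_\xi(y)=1+y^i\partial_i\psi(\xi+y)=1-\frac{1+\xi\cdot y}{|\xi+y|^3},
\qquad
U(r,\xi)=\int_{|x-\xi|>1}S_r\,dx .
$$

The flux of the gradient of $\psi$ through any sphere enclosing the origin is $-4\pi$. This and Taylor's formula give

$$
\int w_\xi=0,\qquad w_\xi=2\,\xi\cdot y+O(|\xi|^2). \tag{5}
$$

**Lemma 2.** *We have*

$$
\mathcal A=4\pi r^2+8\pi r+\mathcal O(1),\qquad
\mathcal H=16\pi-\frac{32\pi}r+\frac{16\pi+F+\mathcal O(\eta)}{r^2},
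$$

*where*

$$
F(r,\xi,v)=\int\Big(v\,\Delta(\Delta+2)v-4w_\xi(\Delta+2)v+4w_\xi^2\Big)+2U(r,\xi).
$$

*Proof.* Rescale lengths by $\varepsilon$. This preserves $\mathcal H$ and multiplies $\mathcal A$ by $\varepsilon^2$. The surface, the metric and the tensor $k$ become

$$
X(y)=\xi+(1+\varepsilon v)y,\qquad e^{2\varepsilon\psi}\delta+\varepsilon^2h_r,\qquad\varepsilon k_r .
$$

*The term $\int P^2d\mu$.* Its density is $\varepsilon^2$ times a quadratic form in $k_r(X)$. The coefficients are smooth functions of $(\varepsilon,\xi,y,v,\nabla v,h_r(X))$. Lemma 1, with $L_q=0$, and (4) show that this term is $\mathcal O(\eta\varepsilon^2)$.

*The remainders.* Put $J=(h_r,\partial h_r)(X)$. As a function of $(s,\xi,y,v)$, it is bounded in $C^3$, and it does not involve derivatives of $v$. The densities of $d\mu$ and $H^2d\mu$ are fixed smooth functions of

$$(\varepsilon,\ \xi,\ y,\ v,\ \nabla v,\ \nabla^2v,\ \varepsilon^2J).$$

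Expand them in $\varepsilon$, treating $J$ as an independent variable, to first and second order respectively. The remainders are $\varepsilon^2$ and $\varepsilon^3$ times smooth functions of $(\varepsilon,\xi,y,v,\nabla v,\nabla^2v,J)$. By Lemma 1 their integrals are $\mathcal O(\varepsilon^2)$ and $\mathcal O(\varepsilon^3)$.

The only occurrence of $J$ in these Taylor polynomials is a term $\varepsilon^2\ell_y(J)$ for $H^2d\mu$, with $\ell_y$ linear. There we may replace $J$ by $J_0=(h_r,\partial h_r)(\xi+y)$. Indeed,

$$
J-J_0=\varepsilon v\int_0^1y^i\partial_i(h_r,\partial h_r)(\xi+y+t\varepsilon vy)\,dt
$$

is $O(\varepsilon)$ in $C^2$ and does not involve derivatives of $v$. By Lemma 1 the replacement costs $\mathcal O(\varepsilon^3)$.

It remains to compute the Taylor coefficients. By density, we may take $v$ smooth for this.

*The area.* To first order, the density is $1+2\varepsilon v+2\varepsilon\psi(\xi+y)$. We have $\int v=0$, and $\int\psi(\xi+y)\,dy=4\pi$ by Newton's shell theorem. This gives the formula for $\mathcal A$.

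*The terms of $\int H^2d\mu$ without $h$.* Let $G=\operatorname{Ric}-\frac12\mathrm{Sc}\,g$. For a sphere in any metric, the Gauss equation and Gauss–Bonnet give

$$
\int_\Sigma H^2d\mu=16\pi+2\int_\Sigma|\mathring B|^2d\mu+4\int_\Sigma G(\nu,\nu)\,d\mu. \tag{6}
$$

Let the subscript $\delta$ mark Euclidean quantities on $\Sigma=X(\mathbb S)$, and let $\psi_\nu$ be the Euclidean normal derivative of $\psi$. In the metric $e^{2\varepsilon\psi}\delta$,

$$H^2d\mu=(H_\delta+2\varepsilon\psi_\nu)^2\,d\mu_\delta .$$

We have $\int_\Sigma\psi_\nu\,d\mu_\delta=-4\pi$ exactly, and $\psi_\nu=w_\xi-1+O(\varepsilon)$. Also,

$$
H_\delta=2-\varepsilon(\Delta+2)v+O(\varepsilon^2),\qquad
\mathring B_\delta=-\varepsilon(\nabla^2v)^\circ+O(\varepsilon^2),
$$

where $\circ$ denotes the trace-free part. Bochner's formula gives $2\int|(\nabla^2v)^\circ|^2=\int v\Delta(\Delta+2)v$. Using (6) and (5), the three terms of the square are therefore, modulo $\varepsilon^3$,

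$$
\begin{aligned}
\int_\Sigma H_\delta^2\,d\mu_\delta&=16\pi+\varepsilon^2\int v\,\Delta(\Delta+2)v,\\
4\varepsilon\int_\Sigma H_\delta\psi_\nu\,d\mu_\delta&=-32\pi\varepsilon-4\varepsilon^2\int w_\xi(\Delta+2)v,\\
4\varepsilon^2\int_\Sigma\psi_\nu^2\,d\mu_\delta&=16\pi\varepsilon^2+4\varepsilon^2\int w_\xi^2 .
\end{aligned}
$$

*The term with $h$.* The coefficient $\int\ell_y(J_0)$ is the derivative at $t=0$ of $\int_{\xi+\mathbb S}H^2d\mu$ in the metric $\delta+th_r$. Both $\mathring B$ and $G$ vanish at $t=0$. By (6), this derivative is $4\int_{\xi+\mathbb S}\dot G(y,y)$, where $\dot G$ is the linearized Einstein tensor.

The tensor $\dot G$ has zero Euclidean divergence by the Bianchi identity. It has trace $-\frac12S_r$ and is $O(|x|^{-4})$. Apply the divergence theorem to $\dot G(x-\xi,\cdot)$ on $\{|x-\xi|>1\}$. There is no flux at infinity, so

$$4\int_{\xi+\mathbb S}\dot G(y,y)=2U(r,\xi).$$

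Adding the terms and using $\varepsilon\le\eta$ proves the lemma. ∎

## 4. The Hessian at the origin

**Lemma 3.** *We have $F=\mathcal O(1)$, and $\operatorname{grad}F$ is bounded in $C^2$ as a map of $(s,z)$ into $Y$. Moreover,*

$$
\|\operatorname{grad}F(r,0)\|_Y\le C\eta,\qquad
\|\partial_s\operatorname{grad}F(r,0)\|_Y\le C\sqrt\eta. \tag{7}
$$

*The operator $Q_r=D_z\operatorname{grad}F(r,0)$ is self-adjoint on $Y$ with domain $Z$, and*

$$Q_r\ge c,\qquad\|Q_r^{-1}\|_{Y\to Z}\le C. \tag{8}$$

*Proof.* For a unit vector $e\in\mathbb R^3$, put $y_e=e\cdot y$. Moving the ball in the direction $e$ gives

$$
\partial_eU(r,\xi)=-\int S_r(\xi+y)\,y_e\,dy. \tag{9}
$$

The first sentence of the lemma follows from (9), the bounds on $S_r$, and the formula for $F$.

Since $w_0=0$, only $U$ contributes to $\operatorname{grad}F(r,0)$. So the first bound in (7) follows from (9), (3) and (b). The second follows from the first by applying (2) in the variable $s$.

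The mixed $(\xi,v)$-derivatives of $F$ vanish at $z=0$, by (5) and $(\Delta+2)y_e=0$. Thus

$$Q_r=D_\xi^2F(r,0)\ \oplus\ 2\Delta(\Delta+2).$$

On spherical harmonics of degree $l\ge2$, the second block has eigenvalue $2(l-1)l(l+1)(l+2)$. It is therefore self-adjoint, positive, and an isomorphism $V^4\to V^0$. It remains to bound the first block from below.

Put $b=(\beta+4)/2$, so that $\beta-4<b<8$. By (a) and (3), $x^i\partial_i(|x|^2S)\le b|x|^{-2}$ for large $|x|$. Integrating along rays from infinity gives $S\ge-\frac b2|x|^{-4}$. The same two inequalities hold for $S_r$ on $\mathbb S$.

Now differentiate (9), split $e=y_e\,y+\nabla y_e$, and integrate the tangential part by parts. Since $\operatorname{div}(y_e\nabla y_e)=1-3y_e^2$ and $\int y_e^2=4\pi/3$,

$$
\partial_e^2U(r,0)=\int\Big((1-y_e^2)S_r-y_e^2\,x^i\partial_i(|x|^2S_r)\Big)
\ge-\frac b2\cdot\frac{8\pi}3-b\cdot\frac{4\pi}3=-\frac{8\pi b}3 .
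$$

Together with (5), this gives

$$
\partial_e^2F(r,0)=32\int y_e^2+2\,\partial_e^2U(r,0)\ge\frac{16\pi}3(8-b)>0. \tag{10}
$$

This proves (8). ∎

## 5. Proof of the theorem

### Step 1. A critical point for each $r$

The equation $\partial_s\mathcal J_\lambda=0$ determines the multiplier. By Lemmas 2 and 3,

$$
\lambda(r,z):=\frac{\partial_s\mathcal H}{2\,\partial_s\mathcal A}=2r^{-3}+O(r^{-4}), \tag{11}
$$

and the first derivatives of the error in $(s,z)$ are also $O(r^{-4})$. The remaining equation is

$$
T(r,z):=r^2\big(\operatorname{grad}\mathcal H-2\lambda(r,z)\operatorname{grad}\mathcal A\big)=0 .
$$

By Lemma 2 and (11), $T-\operatorname{grad}F$ and its first derivatives in $(s,z)$ are bounded by $C\eta$. Lemma 3 then gives

$$
\|T(r,0)\|\le C\eta,\qquad
\|D_zT-Q_r\|\le C(\eta+\|z\|),\qquad
\|\partial_sT\|\le C(\sqrt\eta+\|z\|).
$$

Fix a small $\theta=\theta(\Lambda,\beta)$, and take $\eta$ much smaller than $\theta$. By (8), the map

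$$z\longmapsto z-Q_r^{-1}T(r,z)$$

is $\frac12$-Lipschitz on the ball $\|z\|_Z\le\theta$ and moves $0$ by at most $C\eta$. It therefore has a unique fixed point $z(r)=(\xi(r),v(r))$ in that ball. There $\|(D_zT)^{-1}\|\le C$, so $z(r)$ is $C^1$ by the implicit function theorem, and

$$
\|z(r)\|_Z\le C\eta,\qquad
\|rz'(r)\|_Z=\|(D_zT)^{-1}\partial_sT\|_Z\le C\sqrt\eta. \tag{12}
$$

Put $\Sigma_r=\Sigma_{r,z(r)}$ and $\lambda(r)=\lambda(r,z(r))$. With $\lambda=\lambda(r)$ held fixed, $(r,z(r))$ is a critical point of $\mathcal J_\lambda$ in all the variables $r,\xi,v$.

### Step 2. The $\Sigma_r$ are smooth Hawking surfaces

Let $a=r\xi$ be the center. The vector $n=y-\nabla v/(r+v)$ is a Euclidean normal to $\Sigma_r$, and $n\cdot y=1$. So, up to a fixed positive factor, the normal speed of a variation $(\dot r,\dot a,\dot v)$ is

$$
\dot r+\dot a\cdot n+\dot v. \tag{13}
$$

Every $L^2$ function has this form with $\dot v\in V^0$. Indeed, $n=y+O(1/r)$, so we can choose $\dot a$ to match the harmonics of degree one, and then $\dot r$ and $\dot v$ to match the rest. Since $V^4$ is dense in $V^0$, the first variation of $\mathcal J_\lambda$ vanishes on a dense set of normal speeds. The first variation formula holds for $v\in W^{4,2}$ by approximation, with $\mathcal W_\lambda\in L^2$. Hence $\mathcal W_\lambda=0$.

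We have $v\in C^{2,\alpha}$ and $H\in W^{2,2}$. The equation $\mathcal W_\lambda=0$ expresses $\Delta^\Sigma H$ as a smooth function of $(y,v,\nabla v,\nabla^2v)$. Elliptic regularity gives $H\in C^{2,\alpha}$, and the mean curvature equation then gives $v\in C^{3,\alpha}$. Iterating shows that $v$ is smooth.

For every $j$, the map $T$ is smooth in $r$ and $z\in\mathbb R^3\times V^{j+4}$, with values in $\mathbb R^3\times V^j$. At the solution, the $v$-component of $D_zT$ is a fourth-order elliptic operator with smooth coefficients, up to finite-rank terms with smooth range. So $D_zT$ remains invertible between these spaces. By the implicit function theorem and uniqueness, $\xi(r)$ and $v(r)(y)$ are smooth in $(r,y)$.

### Step 3. Foliation

For $x=ry$ with $r>r_0$, put $\zeta(x)=r\xi(r)+v(r)(y)\,y$. By (12),

$$|\zeta|\le C\eta|x|,\qquad|D\zeta|\le C\sqrt\eta .$$

Choose a smooth cutoff $\chi$ with $\chi=0$ on $\{|x|\le2r_0\}$, $\chi=1$ on $\{|x|\ge3r_0\}$, and $|x||D\chi|\le C$. For small $\eta$, the map $\Psi=\mathrm{id}+\chi\zeta$ satisfies $|D\Psi-I|\le\frac12$. It is therefore a diffeomorphism of $\mathbb R^3$. Since it fixes $\{|x|\le2r_0\}$, it also defines a diffeomorphism of $M$ that fixes the interior region.

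For $r>3r_0$, $\Psi$ maps $\{|x|=r\}$ onto $\Sigma_r$. Hence these spheres are on-center and smoothly foliate the complement of a compact set.

By (11) and (12),

$$\lambda(r)=2r^{-3}+O(r^{-4}),\qquad r\lambda'(r)=-6r^{-3}+O(r^{-4})<0 .$$

So $r\mapsto\lambda(r)$ is a diffeomorphism from $(3r_0,\infty)$ onto an interval $(0,\lambda_0)$, and we may label the leaves by $\lambda$. Lemma 2 also gives

$$
\mathcal E(\Sigma_r)=\Big(\frac r2+O(1)\Big)\Big(\frac2r+O(r^{-2})\Big)=1+O(\lambda^{1/3}).
$$

### Step 4. Stability

Fix a leaf and its parameter $\lambda$. Consider an area-preserving variation with smooth normal speed $f\not\equiv0$. Along it, $\mathcal H$ and $\mathcal J_\lambda$ have the same second derivative. Because $\mathcal W_\lambda=0$, the second derivative of $\mathcal J_\lambda$ depends only on $f$. By (13), $f$ is the normal speed of some $(\dot s,\dot z)\ne0$ with $\dot v$ smooth. It therefore suffices to show that the Hessian of $\mathcal J_\lambda$ in the variables $(s,z)$ is positive in this direction.

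The area constraint reads $\dot s\,\partial_s\mathcal A+\langle\operatorname{grad}\mathcal A,\dot z\rangle_Y=0$. By Lemma 2,

$$|\dot s|\le Cr^{-2}\|\dot z\|_Y .$$

In particular $\dot z\ne0$.

The operator $N=r^2D_z\operatorname{grad}\mathcal J_\lambda$ is symmetric, being a Hessian. Lemmas 2 and 3, with (11) and (12), give

$$
\|N-Q_r\|_{Z\to Y}\le C\eta,\qquad
r^2\|\partial_s\operatorname{grad}\mathcal J_\lambda\|_Y\le C,\qquad
r^2|\partial_s^2\mathcal J_\lambda|\le Cr .
$$

For small $\eta$, (8) and the Kato–Rellich bound give $N\ge c/2$. Consequently,

$$
r^2D^2\mathcal J_\lambda\big[(\dot s,\dot z),(\dot s,\dot z)\big]
\ge\frac c2\|\dot z\|_Y^2-C|\dot s|\,\|\dot z\|_Y-Cr\dot s^2
\ge\Big(\frac c2-\frac C{r^2}\Big)\|\dot z\|_Y^2>0 .
$$

The leaves are strictly stable, and the theorem is proved. ∎

**Remark (the constant 12).** Take $m=1$, $k=0$ and $\sigma=\frac\beta8|x|^{-2}\delta$. Then $x^i\partial_i(|x|^2\mathrm{Sc})=\beta|x|^{-2}+O(|x|^{-3})$, and the large centered spheres are Hawking surfaces by symmetry. The computation of (10) gives $\partial_e^2F(r,0)=\frac{16\pi}3(12-\beta)+O(1/r)$. Since $k=0$, the error $\mathcal O(\eta)$ in Lemma 2 is $\mathcal O(1/r)$. For $\beta>12$ these spheres are therefore unstable under translation, so $12m^2$ is exactly the value at which they lose stability.

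## References

1. A. Peñuela Diaz, *Foliations by critical surfaces of the Hawking energy in asymptotically flat initial data sets*, arXiv:2508.13782.
2. M. Eichmair and T. Koerber, *Large area-constrained Willmore surfaces in asymptotically Schwarzschild 3-manifolds*, arXiv:2101.12665.
3. M. Eichmair and T. Koerber, *The Willmore center of mass of initial data sets*, arXiv:2201.12077.
4. A. Friedrich, Ph.D. thesis, Universität Potsdam, 2020.
5. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
6. T. Lamm, J. Metzger and F. Schulze, *Foliations of asymptotically flat manifolds by surfaces of Willmore type*, Math. Ann. 350 (2011), 1–78.
7. M. Reed and B. Simon, *Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness*, Academic Press, 1975.
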